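\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\bf Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Sf}{sf}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\link}{Link}
\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cD}{\mathcal D}\newcommand{\cT}{\mathcal T}\newcommand{\cC}{\mathcal C}
\newcommand{\hD}{\widehat{\mathcal D}}
\newcommand{\ua}{\underline{\alpha}}
\newcommand{\bT}{\boldsymbol T}\newcommand{\bS}{\boldsymbol S}\newcommand{\bN}{\boldsymbol N}
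\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Spectral flow for magnetic links and the index of a Seifert surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the spectral flow of the Dirac operator on the three-sphere when the flux of a singular magnetic field along an arbitrary knot is tuned through one period. It depends only on the writhe of the knot and on the flux of the remaining field through it. This answers a question of Portmann, Sok and Solovej and proves a conjecture of Sok and Solovej. The formula is a special case of an index theorem for Dirac type operators on closed manifolds of any dimension: the spectral flow created by one unit of flux along the boundary of a hypersurface is an Atiyah--Patodi--Singer index on that hypersurface.
\end{abstract}

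\maketitle
\tableofcontents

\section{Introduction}

A magnetic link is a magnetic field on $\Sph^3$ whose field lines are the components $\gamma_1,\dots,\gamma_K$ of a smooth oriented link, with flux $2\pi\alpha_k$ along $\gamma_k$. Portmann, Sok and Solovej \cite{PSS1} attached to such a field a self-adjoint Dirac operator with discrete spectrum, which is periodic in each $\alpha_k$. Letting one $\alpha_k$ run from $0$ to $1$ produces a loop of operators, and a non-zero spectral flow along this loop forces zero modes.

In \cite{PSS2} the same authors computed this spectral flow when $\gamma_k$ is unknotted, and asked for its value on a general knot. They showed that it can differ from the unknot formula only by an isotopy invariant. Sok and Solovej \cite{SS} found the behaviour of this invariant under cabling, deduced that it vanishes for torus knots and their iterated cables, and conjectured that it always vanishes. Their result does not cover the figure-eight knot, for example.

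We prove this conjecture by identifying the spectral flow with the index of a boundary value problem on a Seifert surface. The identification holds on every closed manifold and in every dimension. For a surface the index is an Aharonov--Casher type count in which the genus does not appear, and this is why the knot type plays no role.

\subsection{Overview}
Spectral flow goes back to Atiyah, Patodi and Singer \cite{APS3}. We use it in the form given by Phillips \cite{Ph}, which Wahl \cite{Wa} extended to a topology weak enough for magnetic links. For a smooth loop of gauge potentials dual to a \emph{closed} hypersurface, the spectral flow is classically the index of the Dirac operator on the hypersurface. Theorem~\ref{thm:index} below is the counterpart for a hypersurface with boundary. The spectral flow due to solenoids surrounded by holes with local boundary conditions is studied in \cite{KN}. Index problems for a fixed Dirac operator with holonomy around a submanifold of codimension two are treated in \cite{Ya,BW}.

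Several ingredients of our proof are borrowed. The collapse of eigenfunctions onto the link as a flux tends to $2\pi$, the effective operator which describes it, and its use in comparing spectral flows are due to \cite{PSS2}. We need them for more general operators than the one on the round sphere, so we prove them anew. The excision step is the rotation argument familiar from the relative index theorem \cite{GL,Bu}, and the final computation uses the standard device of stretching a neck.

\subsection{Main results}
Let $\cD_{\ua}$ be the Dirac operator on $\Sph^3$ of a magnetic link with fluxes $2\pi\ua$, superposed on a smooth magnetic field $\beta$. Let $S_k$ be a Seifert surface for $\gamma_k$, and let $\Wr$ denote the writhe of a stereographic projection.

\begin{theorem}\label{thm:sphere}
Let $\gamma_1,\dots,\gamma_K$ be any link in $\Sph^3$. Fix $k$ and $\alpha_j\in[0,1)$ for $j\ne k$, and put
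\[
\nu_k=\frac12\big(1-\Wr(\gamma_k)\big)-\frac1{2\pi}\int_{S_k}\beta-\sum_{j\ne k}\alpha_j\link(\gamma_k,\gamma_j).
\]
If $\nu_k\notin\Z$, then $\Sf\big((\cD_{\ua})_{\alpha_k\in[0,1]}\big)=\lfloor\nu_k\rfloor$.
\end{theorem}

The condition $\nu_k\notin\Z$ is the one under which the spectral flow of the loop is defined in \cite{PSS2}. It can be removed as follows. As $\alpha_k\to1$, the eigenvalues of the collapsing eigenfunctions tend to those of an operator $\cT_k$ on $\gamma_k$. We keep track of them by setting $\hD_{\ua}=\cD_{\ua}$ for $\alpha_k<1$ and $\hD_{\ua}=\cD_{\ua}\oplus\cT_k$ for $\alpha_k=1$. The spectral flow of $\hD_{\ua}$ always exists, and it is that of the loop when $\cT_k$ is invertible. These constructions make sense in any dimension (Sections~\ref{sec:def} and~\ref{sec:cont}).

\begin{theorem}\label{thm:index}
Let $\cD$ be a Dirac type operator on a closed Riemannian manifold of dimension at least three. Let $S_1,\dots,S_K$ be compact co-oriented hypersurfaces with disjoint boundaries $\gamma_1,\dots,\gamma_K$. Fix $k$ and $\alpha_j\in[0,1)$ for $j\neq k$. Then
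\[
\Sf\big((\hD_{\ua})_{\alpha_k\in[0,1]}\big)=\ind(S_k,\cT_k),
\]
where $\ind(S_k,\cT_k)$ is the index of the chiral Dirac operator on $S_k$ acting on sections whose boundary values lie in the non-negative spectral subspace of $\cT_k$.
\end{theorem}

In dimension three the index can be evaluated.

\begin{theorem}\label{thm:three}
Let $\cD=\sigma(-i\nabla)$ be a $Spin^c$ Dirac operator on a closed oriented Riemannian three-manifold, and let $2i\beta$ be the curvature of the determinant line bundle. Let $\gamma_j=\partial S_j$ be disjoint knots, and let $\tau$ be the relative torsion of $\gamma_k$ in $S_k$. Then, for all $\alpha_j\in[0,1)$, $j\ne k$,
\[
\Sf\big((\hD_{\ua})_{\alpha_k\in[0,1]}\big)=\lfloor\nu_k\rfloor,\qquad
\nu_k=\frac12+\frac1{4\pi}\int_{\gamma_k}\tau-\frac1{2\pi}\int_{S_k}\beta-\sum_{j\ne k}\alpha_j\link(\gamma_k,\gamma_j).
\]
Here $\link(\gamma_k,\gamma_j)$ is the intersection number of $\gamma_k$ with $S_j$. The operator $\cT_k$ is invertible exactly when $\nu_k\notin\Z$.
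\end{theorem}

On $\Sph^3$ one has $\int_{\gamma_k}\tau=-2\pi\Wr(\gamma_k)$ \cite[Appendix A]{PSS2}, so Theorem~\ref{thm:sphere} is a special case. Section~\ref{sec:loops} draws three consequences: the spectral flow of every loop in the torus of fluxes, a lower bound for the number of zero modes of any knot, and the existence of the connected set of zero modes conjectured in \cite{PSS2} for two linked knots. The conjecture also asks that this set be a $C^1$ curve, which we do not prove.

\subsubsection*{\bf Convention:} All manifolds are smooth and may be disconnected. Eigenvalues are counted with multiplicity. A potential $a$ enters as $\sigma(-i\nabla+a)$. In dimension three, $\sigma(e^1)\sigma(e^2)\sigma(e^3)=i$ for positive orthonormal frames.

\section{Dirac operators with magnetic fields in codimension two}\label{sec:def}

\subsection{Seifert hypersurfaces and local coordinates}
Let $\Psi$ be a Hermitian bundle over a closed Riemannian manifold $M$. The symbol $\sigma$ of a formally self-adjoint first order operator $\cD$ on $\Psi$ is defined by $[\cD,h]=-i\sigma(dh)$ for functions $h$. The operator is of \emph{Dirac type} if $\sigma(\xi)^2=|\xi|^2$.

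Let $S$ be a compact hypersurface with unit normal $\bN$ and boundary $\gamma$, and let $\bS$ be the inner unit normal of $\gamma$ in $S$. The relative torsion is the one-form $\tau(X)=\cip{\nabla_X\bS}{\bN}$ on $\gamma$. Extend $S$ slightly beyond $\gamma$ to a hypersurface $S'$, and let $x_2$ be the signed distance to $S'$. On $S'$ near $\gamma$, let $y$ be the nearest point of $\gamma$ and $x_1$ the signed distance to $\gamma$, positive on $S$. Extend $y$ and $x_1$ constantly along the geodesics normal to $S'$, and write $z=x_1+ix_2=\rho e^{i\theta}$. Near $\gamma$ we then have $S=\{\theta=0\}$.

Along $\gamma$ set
\[
\sigma_1=\sigma(dx_1),\quad\sigma_2=\sigma(dx_2),\quad\sigma_3=-i\sigma_1\sigma_2,\quad W=\ker(\sigma_3+1),
\]
and let $\Pi$ be the projection onto $W$. Writing $\Psi|_\gamma=\sigma_1W\oplus W=W\otimes\C^2$ turns the $\sigma_j$ into the Pauli matrices, and $\sigma(\xi)=-\sigma(\xi)|_W\otimes\sigma_3$ for $\xi\in T^*\gamma$. We identify $\Psi$ unitarily with the pull-back of $W\otimes\C^2$ near $\gamma$. After conjugation by the square root of a Jacobian, equal to $1$ on $\gamma$, we may assume that the measure is a product in the coordinates in use.

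Choose a smooth function $\Theta:M\setminus S\to\R$ which equals $\theta\in(0,2\pi)$ near $\gamma$, and such that $\Theta+2\pi\one_{\{x_2>0\}}$ extends smoothly across the interior of $S$. These conditions are preserved by partitions of unity, so $\Theta$ exists and can be taken equal to $\pi$ outside any given neighbourhood of $S$. Both $e^{i\Theta}$ and $\vartheta=d\Theta$ extend smoothly to $M\setminus\gamma$.

\subsection{Dirac operators}
Fix a Dirac type operator and hypersurfaces $S_1,\dots,S_K$ with disjoint boundaries. The objects above now carry an index $k$. For the purpose of deformations we call an operator \emph{admissible} if it is the sum of
\begin{enumerate}
\item a formally self-adjoint elliptic first order differential operator whose symbol, still written $\sigma$, agrees with the given one at the points of the $\gamma_k$;
\item a bounded self-adjoint operator $V$ which commutes with the $e^{i\Theta_k}$ and satisfies $V=\zeta V\zeta$ for a cut-off function $\zeta$ vanishing near the $\gamma_k$.
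\end{enumerate}
A family of admissible operators is continuous if the coefficients are continuous in $C^\infty$ and $V$ is norm continuous, with a common $\zeta$.

Let $\varrho_k$ be a smooth positive function on $M\setminus\gamma_k$, equal to $\rho_k$ near $\gamma_k$ and to $1$ near the other $\gamma_j$. For $\cD$ admissible and $\ua\in[0,1)^K$ we consider
\begin{equation}\label{eq:def}
\cD_{\ua}=\cD+\sum_k\alpha_k\sigma(\vartheta_k)\quad\text{on}\quad
\cC_{\ua}=\Big\{\prod_k\varrho_k^{-\alpha_k}\,\phi:\ \phi\in C^\infty(M,\Psi),\ \phi|_{\gamma_k}\in W_k\ \ \forall k\Big\}.
\end{equation}
Near $\gamma_k$ the operator $\cD'=\cD+\sum_{j\ne k}\alpha_j\sigma(\vartheta_j)$ has smooth coefficients. Leaving out $V$ and the index $k$, we have there
\begin{equation}\label{eq:action}
\cD_{\ua}(\rho^{-\alpha}\phi)=\rho^{-\alpha}\big(\cD'\phi+i\alpha\,\bar z^{-1}\sigma(d\bar z)\phi\big).
\end{equation}
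On $\gamma$ we have $\sigma(d\bar z)=\sigma_1(1+\sigma_3)$, which vanishes on $W$. So the bracket is bounded, and $\cD_{\ua}$ maps $\cC_{\ua}$ into $L^2$. Since $\sigma_1$ and $\sigma_2$ map $W$ to $W^\perp$, the boundary term in Green's formula on $\{\rho=r\}$ is $O(r^{2-2\alpha})$. Hence $\cD_{\ua}$ is symmetric.

\begin{theorem}[Self-adjointness]\label{thm:sa}
The operator \eqref{eq:def} is essentially self-adjoint. Its closure, again written $\cD_{\ua}$, has compact resolvent.
\end{theorem}

The proof is in Section~\ref{sec:proofs}. If $\alpha_k=0$, the sections vanishing near $\gamma_k$ already form a core, because a submanifold of codimension two has zero capacity. In that case $\gamma_k$ is simply absent.

We extend the definition to $\ua\in[0,1]^K$ by declaring that raising $\alpha_k$ from $0$ to $1$ replaces $\cD_{\ua}$ with $e^{-i\Theta_k}\cD_{\ua}e^{i\Theta_k}$. Away from the $\gamma_k$ this agrees with the expression in \eqref{eq:def}. Two choices of $\Theta_k$ differ by a smooth function on $M$, so for $V=0$ they give unitarily equivalent operators.

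\begin{rem}
On $\Sph^3$, the gauge transform of $\cD_{\ua}$ by $\exp(i\sum_k\alpha_k\Theta_k)$ is the operator of \cite{PSS1,PSS2}. Indeed, the minimal domain in \cite{PSS1} consists of the $H^1$ spinors on $\Sph^3\setminus\bigcup S_k$ with phase jumps $e^{-2\pi i\alpha_k}$ across the $S_k$, and those vanishing near the link are dense in it. The self-adjoint operator of \cite{PSS1} is defined on the elements of the maximal domain whose $\sigma_3=+1$ component near the link is in the minimal domain. The transformed elements of $\cC_{\ua}$ have the form $\bar z^{-\alpha}\phi$ near $\gamma_k$, with $\sigma_3=+1$ component $\bar z^{-\alpha}$ times a smooth function vanishing on $\gamma_k$. So they belong to that domain, and the two operators coincide by Theorem~\ref{thm:sa}.
\end{rem}

\subsection{The boundary problem on the Seifert hypersurface}\label{sec:aps}
Let $\cD$ be of Dirac type. The involution $\Gamma=\sigma(dx_2)$ splits $\Psi|_S$ into $\Psi^+\oplus\Psi^-$, and $2^{-1/2}(1+\Gamma)$ identifies $W$ with $\Psi^+|_\gamma$. Let $\cD_S$ be a formally self-adjoint operator on $S$ with symbol $\sigma|_{T^*S}$ which anticommutes with $\Gamma$. For a self-adjoint differential operator $B$ on $W$ with symbol $\sigma|_W$, we write $\ind(S,B)$ for the index of
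\[
\cD_S:\big\{\psi\in H^1(S,\Psi^+):\ \psi|_\gamma\in\ran\one_{[0,\infty)}(B)\big\}\longrightarrow L^2(S,\Psi^-).
\]
This is a Fredholm operator \cite{APS1,BB}. Its index is unchanged if $\cD_S$ is deformed through elliptic operators with the same symbol along $\gamma$. We say that $\cD_S$ is a \emph{product} if $\Gamma=\sigma_2$ in a collar of $\gamma$, and there
\begin{equation}\label{eq:product}
\cD_S=-i\sigma_1\partial_1-B\otimes\sigma_3=-i\sigma_1(\partial_1-B\otimes\sigma_2).
\end{equation}
The boundary operator of \cite{APS1} is then $-B$. We use three known facts.
\begin{itemize}
\item[(A1)] For a continuous path $B_t$ with the given symbol, $\ind(S,B_1)-\ind(S,B_0)=\Sf((B_t)_t)$ \cite[(1.7)]{DZ}. Each eigenvalue that becomes non-negative adds one dimension to the space of boundary values.
\item[(A2)] Let $\cD_S$ be a product with $B$ invertible, and extend it to $S_\infty=S\cup(\gamma\times(-\infty,0])$. Then $0$ is not in the essential spectrum of the extension, and $\ind(S,B)=h_+-h_-$, where $h_\pm$ is the dimension of its $L^2$-kernel in $\Psi^\pm$ \cite[Section 3]{APS1}.
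\item[(A3)] For a $Spin^c$ Dirac operator of product form on a surface, with determinant curvature $2i\beta$, we have $\ind(S,B)=-\frac1{2\pi}\int_S\beta+\frac12(\eta(B)+\dim\ker B)$ \cite{APS1}.
\end{itemize}

\section{Continuity of the spectrum}\label{sec:cont}

\subsection{Effective operators}
Let $\cD$ be admissible, fix $k$, and let $\cD'$ be as in \eqref{eq:action}. For smooth sections $f,g$ of $W_k$ with smooth extensions $\tilde f,\tilde g$, put $q_j=\cip{\sigma(dx_j)\tilde f}{\tilde g}$. These functions vanish on $\gamma_k$. The effective operator $\cT_k$ is defined by
\begin{equation}\label{eq:T}
\cip{\cT_kf}{g}_{L^2(\gamma_k)}=\frac12\int_{\gamma_k}\Big(\cip{\cD'\tilde f}{g}+\cip{f}{\cD'\tilde g}+\partial_1q_2-\partial_2q_1\Big).
\end{equation}
The term $V$ does not contribute. Adding $x_1\phi_1+x_2\phi_2$ to $\tilde f$ changes the integrand by $-\cip{(\sigma_1+i\sigma_2)(i\phi_1+\phi_2)}{g}$, which is zero because $(\sigma_1-i\sigma_2)g=0$. So the extensions do not matter, and neither does the Jacobian conjugation made above.

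Thus $\cT_k$ is a self-adjoint elliptic operator with symbol $\sigma|_{W_k}$. Its zeroth order part depends continuously on $\cD$ and on $(\alpha_j)_{j\ne k}$. If $\cD'=-i\sigma_1\partial_1-i\sigma_2\partial_2-B\otimes\sigma_3$ near $\gamma_k$, then $\cT_k=B$.

\begin{proposition}[The geometric case]\label{prop:T}
Let $\cD=\sigma(-i\nabla)$ for a unitary Clifford connection, and let $(e_a)$ be a local orthonormal frame of $\gamma_k$. Then
\[
\cT_k=\sum_a\Pi\,\sigma(e^a)\Big(-i\nabla_{e_a}-\tau(e_a)+\sum_{j\ne k}\alpha_j\vartheta_j(e_a)\Big)\Pi .
\]
\end{proposition}

\begin{proof}
Take extensions whose normal covariant derivatives vanish on $\gamma_k$. The compression $\Pi\nabla\Pi$ is a Clifford connection on $\gamma_k$, so its Dirac operator is symmetric. The first two terms of \eqref{eq:T} therefore give the stated formula without $\tau$. Moreover
\[
\partial_1q_2-\partial_2q_1=\cip{\sigma(\nabla_{\bS}dx_2-\nabla_{\bN}dx_1)f}{g},
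\]
and only tangential covectors contribute. By the symmetry of Hessians, $(\nabla_{\bS}dx_2)(e_a)=\cip{\nabla_{e_a}\bN}{\bS}=-\tau(e_a)$ and $(\nabla_{\bN}dx_1)(e_a)=\cip{\nabla_{e_a}\bS}{\bN}=\tau(e_a)$.
\end{proof}

On $\Sph^3$ this is the operator called $\cT_{k,\boldsymbol A}+\tau_{S_k}$ in \cite{PSS2}.

\subsection{Continuity properties}
For $\ua\in[0,1]^K$ define
\[
\hD_{\ua}=\cD_{\ua}\oplus\bigoplus_{k:\,\alpha_k=1}\cT_k .
\]
Consider a family of self-adjoint operators with compact resolvent, possibly on different Hilbert spaces. We call it \emph{spectrally continuous} if the number of eigenvalues in an interval $[a,b]$ is locally constant near every parameter for which $a$ and $b$ are not eigenvalues.

\begin{theorem}[Continuity on the closed cube]\label{thm:cont}
For a continuous family of admissible operators $\cD^t$, the family $\hD^t_{\ua}$ is spectrally continuous in $t$ and $\ua\in[0,1]^K$ jointly.
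\end{theorem}

The proof is also in Section~\ref{sec:proofs}.

\section{Spectral flow on the torus of fluxes}

\subsection{Definition of the spectral flow}
Given a spectrally continuous path $(H_t)_{t\in[0,1]}$, choose $0=t_0<\dots<t_n=1$ and levels $a_i>0$ such that $a_i\notin\spec H_t$ for $t\in[t_{i-1},t_i]$. Set
\[
\Sf((H_t)_t)=\sum_i\big(\rank\one_{[0,a_i]}(H_{t_i})-\rank\one_{[0,a_i]}(H_{t_{i-1}})\big).
\]
Two levels on the same subinterval enclose a constant number of eigenvalues, so the choices are irrelevant. The spectral flow is additive under direct sums and concatenation. It vanishes around the boundary of a spectrally continuous square, as one sees by cutting the square into small ones on each of which a single level can be used.

If $\cT_k$ is invertible, we may take the last level below $\min|\spec\cT_k|$. Then $\cT_k$ does not contribute, and $\Sf((\hD_{\ua})_{\alpha_k\in[0,1]})$ is given by the formula that defines the spectral flow of the loop in \cite{PSS2}.

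\begin{lemma}[Change under deformations]\label{lem:var}
Let $\cD^t$ and $\alpha_j^t\in[0,1)$, $j\ne k$, depend continuously on $t\in[0,1]$. Let $s(t)$ be the spectral flow of $(\hD^t_{\ua})_{\alpha_k\in[0,1]}$. Then $s(1)-s(0)=\Sf((\cT_k^t)_t)$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:cont} to the square of parameters $(t,\alpha_k)$. The path along the edge $\alpha_k=1$ is unitarily equivalent to the direct sum of $(\cT_k^t)_t$ and the path along the edge $\alpha_k=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:index}}
By Lemma~\ref{lem:var} and (A1), the difference of the two sides is unchanged when the fluxes $\alpha_j$, $j\ne k$, are lowered to zero. So we may assume $K=1$ and drop the index $k$. Fix an invertible self-adjoint operator $B$ on $W$ with symbol $\sigma|_W$, for instance $\cT$ plus a suitable constant.

\medskip\noindent{\bf Step 1: Reduction to a product near $S$.}
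Trivialize $\Psi$ along the collar of $\gamma$ in $S'$ so that $\Gamma=\sigma_2$ there, and identify $\Psi$ near $S'$ with the pull-back of $\Psi|_{S'}$. Patch \eqref{eq:product} with $\cD_S$ in a thin collar. This gives a product operator on $S'$, still called $\cD_S$, which anticommutes with $\Gamma$. Its symbol equals $\sigma$ along $\gamma$ and is as close to $\sigma$ as we wish, so the modification does not change $\ind(S,B)$.

On a thin neighbourhood of $S$, the symbol of $P=\cD_S-i\Gamma\partial_2$ is then close to $\sigma$. Let $\zeta$ be a cut-off function supported there and equal to $1$ on a neighbourhood $U$ of $S$. The operators $\cD+t\zeta(P-\cD)\zeta$, $t\in[0,1]$, are admissible. The last of them equals $P$ on $U$ and has effective operator $B$. By Lemma~\ref{lem:var} and (A1), it suffices to prove that its spectral flow is $\ind(S,B)$. From now on $\cD$ denotes this operator.

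\medskip\noindent{\bf Step 2: Excision.}
Let $\Sigma=S\cup_\gamma\bar S$ be the double of $S$. On $\bar S$ use the operator $\cD_S$ and the grading $-\Gamma$, and glue the two bundles by $\sigma_3$. Since $\sigma_3$ anticommutes with $\sigma_1$ and $\sigma_2$, we obtain an operator $\cD_\Sigma$ anticommuting with a grading $\Gamma$, and \eqref{eq:product} holds on both sides of $\gamma$. Put
\[
Y=\Sigma\times(\R/2\pi\Z),\qquad\cD^Y=\cD_\Sigma-i\Gamma\partial_2,
\]
acting on sections that are antiperiodic in $x_2$. We regard $S\times\{0\}$ as a Seifert hypersurface in $Y$. After shrinking $U$, it is a neighbourhood of $S$ in both $M$ and $Y$, on which the two operators agree.

Choose the same $\Theta$ on both manifolds, equal to $\pi$ outside a compact set $U_0$ with $S\subset U_0\subset U$. Let $\varphi\in C_c^\infty(U,\R)$ equal $\pi/2$ near $U_0$. The rotation
\[
\mathcal U(\psi,\psi')=(\psi\cos\varphi-\psi'\sin\varphi,\ \psi\sin\varphi+\psi'\cos\varphi)
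\]
is unitary on $L^2(M)\oplus L^2(Y)$. Near $U_0$ it exchanges the two summands up to a sign. It therefore carries both the potential $\alpha\sigma(\vartheta)$ and the core \eqref{eq:def} from $M$ to $Y$, and
\[
\mathcal U(\cD_\alpha\oplus\cD^Y)\mathcal U^{-1}=(\cD\oplus\cD^Y_\alpha)+V,\qquad V=\mathcal U[\cD\oplus\cD^Y,\mathcal U^{-1}].
\]
The operator $V$ is bounded, self-adjoint and independent of $\alpha$. It lives on the two copies of the support of $d\varphi$, where $\Theta=\pi$. Hence $(\cD\oplus\cD^Y)+tV$, $t\in[0,1]$, is an admissible family on $M\sqcup Y$, with the flux on $Y$ and $\Theta=\pi$ on $M$. Its effective operator is always $B$. By Lemma~\ref{lem:var}, the paths $\hD_\alpha$ and $\hD^Y_\alpha$ have the same spectral flow.

\medskip\noindent{\bf Step 3: Stretching the neck.}
Replace $\Sigma$ by $S\cup(\gamma\times[-3R,3R])\cup\bar S$, with the operator \eqref{eq:product} on the neck. The flux stays at $x_1=x_2=0$, and the Seifert hypersurface is $(S\cup(\gamma\times[0,3R]))\times\{0\}$. Pulled back to a fixed manifold, these operators form an admissible family in $R$ with effective operator $B$. So the spectral flow does not depend on $R$.

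Choose $\Theta$ to depend only on $(x_1,x_2)$ on the neck, to equal $x_2\in(0,2\pi)$ on $\{x_1\ge1\}$ and over $S$, and to equal $\pi$ on $\{x_1\le-1\}$ and over $\bar S$. Write $H_\alpha=\cD^Y_\alpha$ for $0\le\alpha<1$. By (A2) we can fix $0<c\le\frac12$ such that $|B|\ge c$ and $\spec\cD_{S_\infty}\cap(-c,c)\subset\{0\}$.

Take a partition of unity $\chi_++\chi_0+\chi_-=1$, depending on $x_1$ only and with gradients $O(1/R)$. Here $\chi_0$ equals $1$ on $\{|x_1|\le R\}$ and is supported in $\{|x_1|\le2R\}$, while $\chi_+$ lives on the side of $S$ and $\chi_-$ on the side of $\bar S$. For $\psi\in\dom H_\alpha$ we have
\begin{equation}\label{eq:gap}
\norm{H_\alpha\chi_0\psi}\ge c\norm{\chi_0\psi},\qquad\norm{H_\alpha\chi_-\psi}\ge c\norm{\chi_-\psi}.
\end{equation}
For the first bound, note that on the neck $H_\alpha$ is the sum of $-B\otimes\sigma_3$ and an operator in $(x_1,x_2)$. Both are symmetric on the core and they anticommute, so $\norm{H_\alpha\chi_0\psi}\ge\norm{B\chi_0\psi}$. For the second, $H_\alpha^2=\cD_\Sigma^2-\partial_2^2$ on the support of $\chi_-$, and $-\partial_2^2\ge\frac14$ on antiperiodic sections.

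On the support of $\chi_+$, the operator $H_\alpha$ agrees with
\[
G_\alpha=\cD_{S_\infty}+\Gamma(-i\partial_2+\alpha)\quad\text{on }S_\infty\times(\R/2\pi\Z).
\]
This is the direct sum of the operators $\cD_{S_\infty}+\mu\Gamma$, $\mu\in\Z+\frac12+\alpha$, whose squares are $\cD_{S_\infty}^2+\mu^2$. Hence the only possible spectrum of $G_\alpha$ in $(-c,c)$ consists of the eigenvalue $\alpha-\frac12$ with multiplicity $h_+$ and the eigenvalue $\frac12-\alpha$ with multiplicity $h_-$.

Let $\psi$ be a normalized eigenfunction of $H_\alpha$ with eigenvalue $|\lambda|\le3c/4$. Each of the three localizations of $\psi$ is mapped by $H_\alpha-\lambda$ to a section of norm $O(1/R)$. By \eqref{eq:gap} we get, uniformly in $\alpha$,
\begin{equation}\label{eq:quasi}
\norm{\psi-\chi_+\psi}=O(1/R),\qquad\norm{(G_\alpha-\lambda)\chi_+\psi}=O(1/R).
\end{equation}
So for large $R$, $\lambda$ is within $c/16$ of one of the numbers $\pm(\alpha-\frac12)$. Consequently $H_\alpha$ is invertible for $|\alpha-\frac12|\ge c/4$, and so is $\hD^Y_1\cong H_0\oplus B$. For $|\alpha-\frac12|\le c/4$, the level $c/2$ is not an eigenvalue. With $\alpha_\pm=\frac12\pm\frac c4$, the spectral flow is therefore
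\[
\rank\one_{[0,c/2]}(H_{\alpha_+})-\rank\one_{[0,c/2]}(H_{\alpha_-}).
\]
The spectrum of $G_{\alpha_\pm}$ in $[0,c)$ is just the eigenvalue $c/4$, with multiplicity $h_\pm$. By \eqref{eq:quasi}, orthonormal eigenfunctions of $H_{\alpha_\pm}$ with eigenvalues in $[0,c/2]$ are $O(1/R)$-close to the corresponding eigenspace. So for large $R$ there are at most $h_\pm$ of them.

Conversely, multiply an orthonormal basis of this eigenspace by $\chi_+$. This gives $h_\pm$ sections on $Y$ which are asymptotically orthonormal as $R\to\infty$, and on which $H_{\alpha_\pm}-c/4$ is $O(1/R)$. Thus the two ranks are exactly $h_+$ and $h_-$. By (A2), the spectral flow equals $\ind(S,B)$.\qed

\subsection{Proof of Theorem~\ref{thm:three}}
Let $s$ be arc length on $\gamma=\gamma_k$, let $\ell$ be its length, and let $(\bT,\bS,\bN)$ be the positively oriented Darboux frame. Then $\sigma_3=\sigma(\bT^\flat)$, and $W$ is a line bundle. Pick a unit section $\xi_-$ of $W$ and put $\xi_+=\sigma_1\xi_-$. The Darboux equations and the Clifford property of $\nabla$ give, in the frame $(\xi_+,\xi_-)$,
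\[
\nabla_{\bT}=\partial_s-\tfrac i2(\tau\sigma_3-\kappa_n\sigma_1+\kappa_g\sigma_2)+i\omega .
\]
Here $\kappa_n$ and $\kappa_g$ are the normal and geodesic curvatures, and $\omega$ is a real function. The determinant connection along $\gamma$ is $\partial_s+2i\omega$. Since $\sigma_3=-1$ on $W$, Proposition~\ref{prop:T} yields
\[
\cT_k=B+v,\qquad B=i\partial_s-\omega,\qquad v=\tfrac12\tau-\sum_{j\ne k}\alpha_j\vartheta_j(\bT).
\]

Now $\Psi|_{S_k}$ is a $Spin^c$ spinor bundle over $S_k$. Deform the metric of $S_k$ and the determinant connection to products near $\gamma$, without changing them along $\gamma$. By Stokes' formula $\int_{S_k}\beta$ is unchanged. The resulting $Spin^c$ connection along $\gamma$ is $\partial_s+i\omega$, so the resulting Dirac operator has the form \eqref{eq:product} with the above $B$.

We have $\spec B=\frac{2\pi}\ell(\Z+b)$ with $b=-\frac1{2\pi}\int\omega\,ds$, and hence $\frac12(\eta(B)+\dim\ker B)=\frac12-(b-\lfloor b\rfloor)$. By (A3),
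\[
\ind(S_k,B)=b_0-(b-\lfloor b\rfloor),\qquad b_0=\frac12-\frac1{2\pi}\int_{S_k}\beta .
\]
As the index is an integer, $b\equiv b_0$ modulo $1$ and $\ind(S_k,B)=\lfloor b_0\rfloor$. It follows that
\[
\spec(B+tv)=\frac{2\pi}\ell\Big(\Z+b_0+\frac t{2\pi}\int_\gamma v\,ds\Big).
\]
Since $\int_\gamma\vartheta_j=2\pi\link(\gamma_k,\gamma_j)$, the bracket at $t=1$ is $\Z+\nu_k$. This proves the claim about invertibility. By (A1), $\ind(S_k,\cT_k)=\lfloor b_0\rfloor+(\lfloor\nu_k\rfloor-\lfloor b_0\rfloor)$, and Theorem~\ref{thm:index} concludes the proof.\qed

\subsection{Arbitrary loops and zero modes}\label{sec:loops}
Call $\ua\in(\R/\Z)^K$ \emph{critical} if $\alpha_k=0$ and $\cT_k$ is not invertible for some $k$. The remaining points form an open set, the cut torus of \cite{PSS2}. On it, Theorem~\ref{thm:cont} shows that the eigenvalues of $\cD_{\ua}$ near $0$ vary continuously, so the spectral flow of loops is a homotopy invariant. Every loop in the cut torus is homotopic to one which crosses the faces $\{\alpha_k=0\}$ transversally and one at a time.

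\begin{corollary}[All loops]\label{cor:loops}
Suppose that such a loop crosses the faces $\{\alpha_{k_i}=0\}$ at the points $\ua^{(i)}\in[0,1)^K$, $1\le i\le n$. Put $\epsilon_i=1$ if $\alpha_{k_i}$ increases at the crossing and $\epsilon_i=-1$ otherwise. Then its spectral flow is
\[
\sum_i\epsilon_i\ind\big(S_{k_i},\cT_{k_i}(\ua^{(i)})\big).
\]
In the setting of Theorem~\ref{thm:three} this equals $\sum_i\epsilon_i\lfloor\nu_{k_i}(\ua^{(i)})\rfloor$.
\end{corollary}

\begin{proof}
Lift the arcs between crossings to the cube $[0,1]^K$. Join them by coordinate segments, along which $\alpha_{k_i}$ runs from $1$ to $0$ if $\epsilon_i=1$ and from $0$ to $1$ otherwise. The result is a closed path in the cube, along which $\hD_{\ua}$ has zero spectral flow. The segments contribute $-\sum_i\epsilon_i\ind(S_{k_i},\cT_{k_i})$ by Theorem~\ref{thm:index}.
\end{proof}

The free Dirac operator on $\Sph^3$ is invertible, so Theorem~\ref{thm:sphere} has the following immediate consequence.

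\begin{corollary}[Lower bound on zero modes]
Let $\gamma\subset\Sph^3$ be any knot whose writhe is not an odd integer, and let $\beta=0$. Then
\[
\sum_{0<\alpha<1}\dim\ker\cD_\alpha\ge\big|\lfloor\tfrac12(1-\Wr(\gamma))\rfloor\big| .
\]
In particular there is a zero mode if $|\Wr(\gamma)|>1$.
\end{corollary}

Finally let $\gamma_1,\gamma_2\subset\Sph^3$ have linking number $m\ne0$ and writhes that are not odd integers, and let $\beta=0$. Each of the circles $\{\alpha_1=0\}$ and $\{\alpha_2=0\}$ then carries $|m|$ critical points, and the origin is not critical.

\begin{corollary}[Zero modes join the critical points]
Let $Z\subset(\R/\Z)^2$ consist of the critical points and the fluxes with $\ker\cD_{\ua}\ne\{0\}$. Every connected component of $Z$ contains equally many critical points from each of the two circles. In particular, if $|m|=1$, the two critical points lie in the same component.
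\end{corollary}

\begin{proof}
The set $Z$ is compact, being the image of $\{\ua\in[0,1]^2:\ker\hD_{\ua}\ne\{0\}\}$. So each component of $Z$ lies in a relatively open and closed subset of $Z$ containing no further critical points. Choose a compact region $\Omega$ with smooth boundary which meets $Z$ exactly in this subset, with $\partial\Omega\cap Z=\emptyset$. The spectral flow along $\partial\Omega$ is zero.

In the cut torus, $\partial\Omega$ is homologous to the sum of small positive circles around the critical points in $\Omega$. By Corollary~\ref{cor:loops}, such a circle has spectral flow $\sign m$ if its centre is on $\{\alpha_1=0\}$, and $-\sign m$ if its centre is on $\{\alpha_2=0\}$. These values were first found in \cite{PSS2}. They must cancel.
\end{proof}

\section{Proofs of Theorems~\ref{thm:sa} and~\ref{thm:cont}}\label{sec:proofs}

\subsection{The model case}
Fix one $\gamma=\gamma_k$, a self-adjoint operator $B$ on $W$ with symbol $\sigma|_W$, and $0\le\alpha<1$. On $\gamma\times\R^2$ put $\nabla^\alpha_j=\partial_j+i\alpha\,\partial_j\theta$ for $j=1,2$, and
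\begin{equation}\label{eq:perp}
\cD_\perp=-i\sum_j\sigma_j\nabla_j^\alpha=-i\begin{pmatrix}0&e^{-i\theta}\big(\partial_\rho+\frac{\alpha-i\partial_\theta}\rho\big)\\ e^{i\theta}\big(\partial_\rho-\frac{\alpha-i\partial_\theta}\rho\big)&0\end{pmatrix}.
\end{equation}
The model operator is $\cD^0=\cD_\perp-B\otimes\sigma_3$. It is defined on the space $\cC^0$ of sections $\rho^{-\alpha}\phi$, where $\phi$ is smooth and compactly supported and $\phi|_\gamma\in W$.

\begin{lemma}\label{lem:model}
The operator $\cD^0$ is essentially self-adjoint, and for $\psi\in\cC^0$
\begin{equation}\label{eq:model}
\norm{\cD^0\psi}^2=\norm{\cD_\perp\psi}^2+\norm{B\psi}^2,\qquad\norm{\rho\nabla^\alpha\psi}\le\norm{\rho\cD_\perp\psi}+2\norm\psi .
\end{equation}
If $\psi$ is supported in $\{\rho<1\}$, there is a smooth section $c$ of $W$ over $\gamma$ such that
\begin{equation}\label{eq:tight}
\norm{\one_{\{\rho<r\}}(\psi-\rho^{-\alpha}c)}\le Cr^{1/4}\norm{\cD_\perp\psi}\qquad(0<r\le1),
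\end{equation}
with an absolute constant $C$.
\end{lemma}

\begin{proof}
The operator $B\otimes\sigma_3$ preserves $\cC^0$ and anticommutes with $\cD_\perp$, which gives the identity in \eqref{eq:model}. For sections supported away from $\gamma$, flatness of $\nabla^\alpha$ gives
\begin{equation}\label{eq:lich}
\norm{\cD_\perp\psi}=\norm{\nabla^\alpha\psi}.
\end{equation}
Cutting off near $\gamma$ shows that \eqref{eq:lich} also holds for $\rho\psi=\rho^{1-\alpha}\phi$. The inequality in \eqref{eq:model} follows by commuting $\rho$ with the derivatives.

Expanding in eigenfunctions of $B$ reduces essential self-adjointness to that of $\cD_\perp$ in the plane. By \eqref{eq:perp}, the upper Fourier mode $m-1$ and the lower mode $m$ form a radial Dirac system with null solutions $\rho^{m-1+\alpha}$ and $\rho^{-m-\alpha}$. This system is in the limit point case at infinity. At the origin it is in the limit circle case exactly when $0<m+\alpha<1$. So on $C_c^\infty(\R^2\setminus\{0\})$ the deficiency indices are $(0,0)$ if $\alpha=0$, and $(1,1)$ otherwise. In the second case the gradient of $\rho^{-\alpha}$ is not square integrable near $0$. By \eqref{eq:lich}, our symmetric operator is then a proper extension of the minimal one, and hence essentially self-adjoint.

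For \eqref{eq:tight}, fix $y\in\gamma$ and let $v(\rho)$ be the $m$-th Fourier coefficient of one component of $\psi$. It satisfies $v'+\kappa v/\rho=g$, with $\kappa=m+\alpha$ for the lower component and $\kappa=-(m+\alpha)$ for the upper one. Up to phases, the functions $g$ are the Fourier coefficients of $\cD_\perp\psi$. Let $\norm g$ denote the norm in $L^2(\rho\,d\rho)$. If $\kappa\le\frac12$, we integrate from $\rho=1$ and obtain
\[
|v(\rho)|\le\int_\rho^1(r/\rho)^\kappa|g(r)|\,dr\le\rho^{-1/2}|\log\rho|^{1/2}\norm g .
\]
If $\kappa>\frac12$, we integrate from $0$. With $v_0=\lim_{\rho\to0}\rho^\kappa v$, this gives
\[
|v(\rho)-v_0\rho^{-\kappa}|\le\rho^{-\kappa}\int_0^\rho r^\kappa|g(r)|\,dr\le\norm g .
\]
Since $v=O(\rho^{|m|-\alpha})$, we have $v_0=0$ except for the lower component with $m=0$. So take $c=\phi|_\gamma$ if $\alpha>\frac12$, and $c=0$ otherwise. Summing over the modes and integrating over $\gamma$ proves \eqref{eq:tight}, because $\int_0^r(\rho+|\log\rho|)\,d\rho\le Cr^{1/2}$.
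\end{proof}

\subsection{Localization and self-adjointness}
We may ignore the bounded operator $V$ here. Near $\gamma$, the difference $E=\cD_{\ua}-\cD^0$ consists of a bounded matrix and of first order terms, in $\nabla^\alpha$ and in derivatives along $\gamma$, with coefficients $O(\rho)$. Let $\zeta(\rho)$ be a cut-off function supported in $\{\rho<\delta\}$ and equal to $1$ near $0$. By \eqref{eq:model} and the ellipticity of $B$,
\[
\norm{\zeta E\zeta\psi}\le C\delta\norm{\cD^0\psi}+C_\delta\norm\psi\qquad(\psi\in\cC^0).
\]
Fix $\delta<1$ with $C\delta\le\frac12$. By the Kato--Rellich theorem, the symmetric operator $\cD^0+\zeta E\zeta$ is essentially self-adjoint on $\cC^0$. It agrees with $\cD_{\ua}$ on the set where $\zeta=1$. Let $0\le\chi(\rho)\le1$ be supported in the interior of that set and equal to $1$ for $\rho\le r_0$.

If $\psi$ is in the domain of the adjoint of \eqref{eq:def}, then $\chi\psi$ is in the domain of the adjoint of $\cD^0+\zeta E\zeta$. Hence $\chi\psi$ is a limit in graph norm of elements of $\cC^0$. After one more cut-off, these lie in $\cC_{\ua}$. This applies near each $\gamma_k$, and the remaining part of $\psi$ is in $H^1$ by elliptic regularity. So \eqref{eq:def} is essentially self-adjoint.

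We also obtain, for $\psi\in\cC_{\ua}$,
\begin{equation}\label{eq:apriori}
\norm{\cD_\perp\chi\psi}+\norm{B\chi\psi}\le C\big(\norm\psi+\norm{\cD_{\ua}\psi}\big).
\end{equation}
Here $\chi$ and $C$ can be chosen uniformly for $\ua\in[0,1)^K$ and for $\cD$ in a compact admissible family.

\subsection{Compactness}
Let $\cD^{(n)}\to\cD$ be admissible operators, and let $\ua^{(n)}\in[0,1)^K$ converge to $\ua\in[0,1]^K$. Put $I=\{k:\alpha_k=1\}$, $H_n=\cD^{(n)}_{\ua^{(n)}}$ and $H=\hD_{\ua}$. Near $\gamma_k$, with $\alpha=\alpha_k^{(n)}$, define
\[
w_{n,k}=\sqrt{(1-\alpha)/\pi}\;\rho^{-\alpha}\chi(\rho),\qquad\text{so that}\quad\int_{\rho<r}w_{n,k}^2\,dx=r^{2-2\alpha}\quad(r\le r_0).
\]
For $k\in I$, the rotation invariant measures $w_{n,k}^2\,dx$ converge to the Dirac mass at $0$. For a vector $F=(\psi,(f_k)_{k\in I})$ in the Hilbert space of $H$, put
\[
J_nF=\psi+\sum_{k\in I}w_{n,k}f_k\in L^2(M,\Psi).
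\]
The maps $J_n$ are uniformly bounded, and $\cip{J_nF}{J_nG}\to\cip FG$ for all $F$ and $G$.

\begin{lemma}\label{lem:compact}
Let $\psi_n\in\dom H_n$, with $\norm{\psi_n}+\norm{H_n\psi_n}$ bounded. Along a subsequence there is $F\in\dom H$ such that $\norm{\psi_n-J_nF}\to0$ and $\cip{H_n\psi_n}{J_nG}\to\cip{HF}G$ for all $G$.
\end{lemma}

\begin{proof}
We may assume $\psi_n\in\cC_{\ua^{(n)}}$, and we pass to subsequences without comment.

\smallskip\noindent\emph{Convergence.}
By interior elliptic estimates, $\psi_n$ converges in $L^2_{\rm loc}(M\setminus\bigcup\gamma_k)$ to some $\psi\in L^2$. Near a given $\gamma_k$, whose index we omit, \eqref{eq:tight} and \eqref{eq:apriori} provide sections $c_n$ of $W$ with
\begin{equation}\label{eq:tight2}
\norm{\one_{\{\rho<r\}}(\psi_n-w_nc_n)}\le Cr^{1/4}\qquad(r\le r_0).
\end{equation}
Taking $r=r_0$ shows that $c_n$ is bounded in $L^2(\gamma)$. If $k\notin I$, then $\norm{\one_{\{\rho<r\}}w_nc_n}\to0$ as $r\to0$, uniformly in $n$. So $\psi_n\to\psi$ in $L^2$ near $\gamma_k$.

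If $k\in I$, put $f_n=\int_{\R^2}w_n\Pi\chi\psi_n\,dx$. By \eqref{eq:apriori}, $f_n$ and $Bf_n$ are bounded in $L^2(\gamma)$, so $f_n\to f_k$ in $L^2(\gamma)$ for some $f_k$. Splitting the integral at $\rho=r$ and using \eqref{eq:tight2} gives $\limsup_n\norm{f_n-c_n}\le Cr^{1/4}$ for every $r$. Hence $c_n\to f_k$. Now \eqref{eq:tight2} and the local convergence show that $\psi_n-w_nf_k\to\psi$ in $L^2$ near $\gamma_k$. Altogether $\norm{\psi_n-J_nF}\to0$, where $F=(\psi,(f_k)_{k\in I})$.

\smallskip\noindent\emph{Identification of the limit.}
The bounded sequence $J_n^*H_n\psi_n$ has a weak limit $F'$. Since $H$ is self-adjoint, it suffices to prove $\cip{F'}G=\cip F{HG}$ for $G$ in a core of $H$.

First let $G=(\phi_\infty,0)$, where $\phi_\infty=\prod_k\varrho_k^{-\alpha_k}\phi$ with $\phi$ as in \eqref{eq:def} and vanishing near $\gamma_k$ for $k\in I$. These sections form a core of $\cD_{\ua}$. Define $\phi_n$ in the same way with $\ua^{(n)}$. By \eqref{eq:action} and dominated convergence, $\phi_n\to\phi_\infty$ and $H_n\phi_n\to\cD_{\ua}\phi_\infty$ in $L^2$. As $\psi_n\rightharpoonup\psi$, the claim follows from $\cip{H_n\psi_n}{\phi_n}=\cip{\psi_n}{H_n\phi_n}$.

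Next let $G$ be a smooth section $g$ of $W_k$, $k\in I$, so that $J_nG=w_ng\in\cC_{\ua^{(n)}}$. The term $V^{(n)}(w_ng)$ tends to $0$ in norm, and we discard it. By \eqref{eq:action}, $H_n(w_ng)$ is bounded pointwise by $C(1-\alpha)^{1/2}\rho^{-\alpha}$, where $\alpha=\alpha_k^{(n)}$. So it is bounded in $L^2$ and tends weakly to $0$. Therefore
\[
\cip{H_n\psi_n}{w_ng}=\cip{\psi_n}{H_n(w_ng)}=\cip{w_nf_k}{H_n(w_ng)}+o(1).
\]
It remains to show that $\cip{w_nf}{H_n(w_ng)}\to\cip f{\cT_kg}$, and by uniform boundedness we may take $f$ smooth. We use the symmetry of $H_n$ to average over the two positions of the operator. The terms containing $dw_n$ cancel because $w_n$ is real, and we are left with
\[
\cip{w_nf}{H_n(w_ng)}=\int w_n^2\Big(\tfrac12\cip{\cD'_nf}g+\tfrac12\cip f{\cD'_ng}+\alpha\,\frac{x_1q_2-x_2q_1}{\rho^2}\Big).
\]
Here $\cD_n'$ and the $q_j$ are formed with $\cD^{(n)}$ and $\ua^{(n)}$. As the $q_j$ vanish on $\gamma_k$, the average of the last fraction over a circle of radius $\rho$ is $\frac12(\partial_1q_2-\partial_2q_1)|_{\gamma_k}+O(\rho)$, uniformly in $n$. The integral thus converges to \eqref{eq:T}.
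\end{proof}

For a constant sequence of operators, Lemma~\ref{lem:compact} says that $\dom\cD_{\ua}$ embeds compactly in $L^2$. This completes the proof of Theorem~\ref{thm:sa}.

\subsection{Proof of Theorem~\ref{thm:cont}}
It suffices to consider convergent sequences of parameters along which each $\alpha_k^{(n)}$ is either always or never equal to $1$. If it is always $1$, then the summand $\cT_k$ varies by a bounded operator tending to $0$ in norm, so its eigenvalues converge. In the other summands, conjugation by $e^{i\Theta_k}$ replaces $\alpha_k$ by $0$. We may therefore assume that we are in the setting of Lemma~\ref{lem:compact}. Let $a<b$ be outside $\spec H$, and let $d$ be the number of eigenvalues of $H$ in $[a,b]$.

Suppose that infinitely many $H_n$ have $d+1$ orthonormal eigenfunctions with eigenvalues in $[a,b]$. Lemma~\ref{lem:compact} then produces $d+1$ orthonormal eigenvectors of $H$ with eigenvalues in $[a,b]$, which is impossible.

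Conversely, let $HG=\lambda G$ with $\lambda\in(a,b)$, and put $\psi_n=(\lambda-i)(H_n-i)^{-1}J_nG$. Any limit $F$ given by Lemma~\ref{lem:compact} satisfies $(H-i)F=(\lambda-i)G$, so $F=G$. Thus $\norm{\psi_n-J_nG}\to0$ and
\[
(H_n-\lambda)\psi_n=(\lambda-i)(J_nG-\psi_n)\to0 .
\]
Applied to $d$ orthonormal eigenvectors of $H$, this gives $d$ asymptotically orthonormal approximate eigenfunctions of $H_n$. Hence $H_n$ has at least $d$ eigenvalues in $[a,b]$ for large $n$.\qed

\end{document}
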